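\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\gr{\operatorname{*mod}}
\def\qf{\operatorname{qf}}
\def\lin{\operatorname{lin}}
\def\ld{\operatorname{ld}}
\def\reg{\operatorname{reg}}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\Sym{\operatorname{Sym}}
\def\Ker{\operatorname{Ker}}
\def\Img{\operatorname{Im}}
\def\Coker{\operatorname{Coker}}
\def\too{\longrightarrow}

\title[Linearity Defect and Linear Presentations]
{Linearity Defect and Linear Presentations\\ over the Koszul Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

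\begin{document}

\begin{abstract}
Let $A$ be a Koszul algebra and $A^!$ its Koszul dual. Using derived Koszul
duality, Yanagawa related finiteness of the linearity defect over one of
these algebras to finiteness of the regularity over the other. We give a
short proof of his theorem from the exactness of the Koszul complex. For a
graded $A$-module $M \ne 0$, let $C^j(M)$ be the $A^!$-module presented by the
transpose of the multiplication $A_1 \otimes M_j \to M_{j+1}$.
We show the following.
\begin{itemize}
\item $\max\{\ld_A(M), 1\} = 1 + \sup_j \reg_{A^!}(C^j(M))$.
\item The two halves of Yanagawa's theorem are a single consequence of this
formula, applied once to $A$ and once to $A^!$.
\item If $N$ is a graded module over an exterior algebra on $n \geq 2$
generators, and $\dim_K N_j \leq c$ for all $j$, then
$\ld(N) \leq (c+1)^{2^{n-2}}$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

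Let $A = \bigoplus_{i \in \N} A_i$ be a Koszul algebra over a field $K = A_0$
with $\dim_K A_1 < \infty$, and let $A^! = \Ext_A^\bullet(K,K)$ be its Koszul
dual. Neither algebra is assumed to be commutative or noetherian. Modules are
graded left modules unless stated otherwise. We write $\gr A$ for the category
of finitely generated modules, and $\qf A$ for the larger category of modules
$M$ with finite-dimensional components and $M_j = 0$ for $j \ll 0$.

Let $P$ be the minimal free resolution of $M \in \qf A$, and put
$\beta_{p,q}(M) := \dim_K \Tor_p^A(K,M)_q$. Keeping only the linear entries of
the differentials of $P$ gives a complex $\lin(P)$. The {\it regularity} of
$M$ and its {\it linearity defect} (Herzog--Iyengar \cite{HI}) are
\begin{align*}
\reg_A(M) &:= \sup\{\, q-p \mid \beta_{p,q}(M) \ne 0 \,\},\\
\ld_A(M) &:= \sup\{\, i \mid H_i(\lin(P)) \ne 0 \,\},
\end{align*}
where $\sup \emptyset = -\infty$.

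Over a commutative Koszul algebra, every finitely generated module has finite
regularity (Avramov--Eisenbud \cite{AE}), but its linearity defect may be
infinite. The linearity defect of such modules is finite over exterior
algebras (Eisenbud--Fl{\o}ystad--Schreyer \cite{EFS}), and over Koszul
complete intersections and Koszul Golod rings \cite{HI}. See
Mart\'inez-Villa--Zacharia \cite{MZ} for related noncommutative results. The
general picture is given by the main theorem of \cite{Y2}, which we reprove
here.

\bigskip

\noindent{\bf Theorem~A} (Yanagawa \cite[Theorems~A and 4.4]{Y2}){\bf .}
{\it Suppose that every $M \in \gr A$ has finite regularity, as happens when
$A$ is commutative.

{\rm (1)} Every $N \in \gr A^!$ of finite regularity has finite linearity
defect.

{\rm (2)} The four statements below are equivalent.
\begin{itemize}
\item[(a)] Every $M \in \gr A$ has finite linearity defect.
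\item[(a$'$)] Every finite-dimensional $A$-module has finite linearity defect.
\item[(a$''$)] Every finite-dimensional $A$-module $M = M_0 \oplus M_1$ has
finite linearity defect.
\item[(b)] Every finitely presented $A^!$-module has finite regularity.
\end{itemize}
For an arbitrary Koszul algebra, {\rm (a$'$)}, {\rm (a$''$)} and {\rm (b)} are
still equivalent, and follow from {\rm (a)}.}

\bigskip

The proof in \cite{Y2} uses the Koszul duality equivalence between categories
of unbounded complexes, and a formula, going back to \cite{EFS,Y1}, that
expresses $\lin(P)$ through the cohomology of the Koszul dual complex. To
control these cohomology modules, it shows along the way that $A^!$ is
coherent. Bouhada \cite{Bo} has recently treated finite-dimensional algebras by
derived Koszul duality and the homological perturbation lemma. For coherent
algebras see also G\'elinas \cite{G}.

We work with cokernels instead of cohomology modules. Given $M \in \qf A$ and
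$j \in \ZZ$, the transpose of the multiplication $A_1 \otimes M_j \to M_{j+1}$
is a map $M_{j+1}^* \to A^!_1 \otimes M_j^*$. It defines an $A^!$-module
$$C^j(M) := \Coker\bigl( A^!(-1) \otimes M_{j+1}^* \too A^! \otimes M_j^*
\bigr),$$
which has a finite linear presentation by construction.

\bigskip

\noindent{\bf Theorem~B.}
{\it For every Koszul algebra $A$ and every $0 \ne M \in \qf A$,
$$\max\{\ld_A(M), 1\} \;=\; 1 + \sup_{j \in \ZZ}\, \reg_{A^!}(C^j(M)).$$
The supremum is unchanged if $j$ is restricted to $j \leq \reg_A(M)$.}

\bigskip

Theorem~B is read off from one four-term exact sequence, \eqref{key} below, and
Theorem~A follows in a few lines. Derived categories, the perturbation lemma
and coherence play no part. The only input is the classical theory of the
Koszul complex recalled in \S2.

Some of the ingredients are known in other forms. Lemma~\ref{strand} is a
version of the description of linear parts in \cite{EFS,HI,Y1,Y2}, with a
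direct proof. The use of truncations and of modules living in two degrees is
taken from \cite{Y2}, where the proof of Theorem~4.4\,(3) also estimates
cohomology through linear matrices. Theorem~B is close in spirit to \c{S}ega's
criterion \cite{Se}, which detects the linearity defect by the vanishing of
maps between Tor modules. We have not found the formula itself in the
literature.

In \S4 we recover the remaining finiteness statements of \cite{Y2}, with
explicit bounds.

\bigskip

\noindent{\bf Corollary~C.}
{\it Let $A$ be a commutative Koszul algebra, and put
$n := \max\{\dim_K A_1, 2\}$.

{\rm (1)} If $N \in \qf A^!$ and $\dim_K N_j \leq c$ for all $j$, then
$\ld_{A^!}(N) \leq (2c+2)^{2^{n-2}}$. If moreover $A^!$ is an exterior algebra,
then $\ld_{A^!}(N) \leq (c+1)^{2^{n-2}}$.

{\rm (2)} If $A$ is a complete intersection, then every $N \in \gr A^!$ has
finite regularity and finite linearity defect.}

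\bigskip

For an exterior algebra on $n$ generators, the bound in \cite{Y2} is
$c^{n!}2^{(n-1)!}$. It follows from (1), since $c+1 \leq 2c$ and
$2^{n-2} \leq (n-1)!$. The gain in the exponent comes from the method of
Caviglia--Sbarra \cite{CS}.

\section{Koszul Algebras and Koszul Complexes}

Tensor products and duals without a subscript are over $K$, and duals of graded
spaces are taken degree by degree. A single component $M_j$ is treated as an
ungraded vector space. Let $\{x_\lambda\}$ be a basis of $A_1$, and
$\{y_\lambda\}$ the dual basis of $A^!_1 = A_1^*$. We use the following
classical facts (Priddy \cite{P}; see \cite[\S2]{BGS} or
\cite[Chapter~2]{PP}).

\begin{itemize}
\item[(K1)] $A^!$ is a Koszul algebra with $(A^!)^! = A$. It is the quadratic
dual of $A$, so that
$\sum_{\lambda,\mu} x_\lambda x_\mu \otimes y_\lambda y_\mu = 0$ in
$A \otimes A^!$.
\end{itemize}

For $X \in \qf A^!$, the dual $X^*$ is a right $A^!$-module. By (K1), we obtain
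a complex $L(X)$ of free $A$-modules by setting
$$L(X)_i := A(-i) \otimes X_i^*, \qquad
a \otimes f \longmapsto \sum_\lambda a x_\lambda \otimes f y_\lambda.$$
The functor $L$ is contravariant and exact.

\begin{itemize}
\item[(K2)] The Koszul complex $L(A^!)$ is a free resolution of $K$ over $A$.
\end{itemize}

The next lemma is the usual computation of Betti numbers by a Koszul complex.

\begin{lem}\label{Betti}
For $X \in \qf A^!$ we have $\beta_{p,\,p+i}(X) = \dim_K H_i(L(X))_{p+i}$.
Consequently
$$\reg_{A^!}(X) = \sup\{\, i \mid H_i(L(X)) \ne 0 \,\},$$
and finite-dimensional modules have finite regularity.
\end{lem}

\begin{proof}
The dual of $L(X)$ is $A^* \otimes X$, with differential
$g \otimes u \mapsto \sum x_\lambda g \otimes y_\lambda u$. For $X = A^!$, this
is a complex of free right $A^!$-modules $A_p^* \otimes A^!$, and by (K2) it
resolves $K$. For general $X$, it is this resolution tensored with $X$ over
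$A^!$. So its homology at $A_p^* \otimes X_i$ is $\Tor_p^{A^!}(K,X)_{p+i}$.
\end{proof}

By (K1), the lemma also holds with $A$ and $A^!$ interchanged. Call an
$A^!$-module {\it linearly presented} if it is the cokernel of a map
$A^!(-1)^{\oplus u} \to (A^!)^{\oplus v}$ with $u, v \in \N$.

\begin{lem}\label{truncation}
If every linearly presented $A^!$-module has finite regularity, then so does
every finitely presented $A^!$-module $X$.
\end{lem}

\begin{proof}
Choose $s$ with $\beta_{0,i}(X) = \beta_{1,\,1+i}(X) = 0$ for all $i > s$. The
complex $L(X_{\geq s})$ is $L(X)$ with the terms of homological degree $< s$
removed. By Lemma~\ref{Betti}, $\beta_{p,\,p+i}(X_{\geq s})$ equals
$\beta_{p,\,p+i}(X)$ for $i > s$ and vanishes for $i < s$. Hence
$X_{\geq s}(s)$ is linearly presented, and
$\reg_{A^!}(X) \leq \max\{s, \reg_{A^!}(X_{\geq s})\} < \infty$.
\end{proof}

\section{Linearity Defect and Linear Presentations}

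Fix $0 \ne M \in \qf A$, and write $C^j := C^j(M)$. We begin with the standard
non-minimal resolution of $M$. Put $W_i := (A^!_i)^*$, so that
$\bigoplus_i W_i$ is an $A^!$-bimodule, and let
$$F_i := \bigoplus_{j \in \ZZ} F_i^j, \qquad
F_i^j := A(-i-j) \otimes W_i \otimes M_j.$$
Define $d' \colon F_i^j \to F_{i-1}^j$ and
$d'' \colon F_i^j \to F_{i-1}^{j+1}$ by
\begin{align*}
d'(a \otimes w \otimes m) &= \sum_\lambda a x_\lambda \otimes w y_\lambda
\otimes m,\\
d''(a \otimes w \otimes m) &= (-1)^i \sum_\lambda a \otimes y_\lambda w \otimes
x_\lambda m.
\end{align*}
These maps anticommute, and both have square zero by (K1). So $F$ is a complex
with differential $d = d' + d''$, augmented by the multiplication
$F_0 = A \otimes M \to M$. By (K2), the complex $F^j := (F^j_\bullet, d')$
resolves $K(-j) \otimes M_j$. Hence the filtration of the augmented complex
induced by the submodules $M_{\geq j}$ has exact quotients. This filtration is
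finite in each degree, so $F$ is a free resolution of $M$.

Since $d'$ and $d''$ anticommute, we have subcomplexes
$$I^j := F^j \cap \Img d'' \ \subset\ Z^j := F^j \cap \Ker d'' \ \subset\ F^j.$$
Up to signs and shifts, $d'' \colon F^j \to F^{j+1}$ is the result of applying
$L$ to the map
$$A^!(-1) \otimes M_{j+1}^* \too A^! \otimes M_j^*, \qquad
b \otimes f \longmapsto \sum_\lambda b y_\lambda \otimes f x_\lambda,$$
whose cokernel is $C^j$. As $L$ is exact, $Z^j \cong L(C^j)(-j)$, and
Lemma~\ref{Betti} gives
\begin{equation}\label{regC}
\reg_{A^!}(C^j) = \sup\{\, i \mid H_i(Z^j) \ne 0 \,\}.
\end{equation}

Next we compare $F$ with the minimal free resolution $(P, \partial)$ of $M$.
Choose homogeneous bases of the free modules involved. For a homomorphism
$\theta$ between them, let $\theta_k$ be the part of its matrix with entries in
$A_k$. Thus $d_0 = d''$, $d_1 = d'$, $\partial_0 = 0$ and
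$\lin(P) = (P, \partial_1)$. We have $\lin(P) = \bigoplus_j \lin^j(P)$, where
the $i$th term of the {\it strand} $\lin^j(P)$ is spanned by the basis elements
of $P_i$ of degree $i+j$. In particular, $\lin^j(P) = 0$ for $j > \reg_A(M)$.

\begin{lem}\label{strand}
For each $j$, there is an isomorphism of complexes $Z^j/I^j \cong \lin^j(P)$.
\end{lem}

\begin{proof}
Take a degree-preserving homotopy equivalence $\pi \colon F \to P$. The
constant and linear parts of the identity $\pi d = \partial \pi$ are
$$\pi_0 d'' = 0 \qquad \text{and} \qquad
\pi_0 d' + \pi_1 d'' = \partial_1 \pi_0.$$
So $\pi_0$ induces a chain map $(\Ker d''/\Img d'',\, d') \to \lin(P)$. As a map
of modules, it is obtained by applying $A \otimes -$ to the isomorphism
$$H(K \otimes_A \pi) \colon H(K \otimes_A F) \too H(K \otimes_A P)
= K \otimes_A P,$$
so it is bijective. It preserves the degrees of generators, and therefore
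carries $Z^j/I^j$ onto $\lin^j(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The map $d''$ sends $F^{j-1}_{i+1}$ onto $I^j_i$ with kernel $Z^{j-1}_{i+1}$,
and $F^{j-1}$ has no homology in positive homological degrees. So for
$i \geq 1$ the connecting homomorphism is an isomorphism
$H_i(I^j) \cong H_i(Z^{j-1})$. Substitute this in the long exact sequence of
$0 \to I^j \to Z^j \to \lin^j(P) \to 0$. For all $i \geq 1$ and $j \in \ZZ$ we
get an exact sequence of degree-preserving maps
\begin{equation}\label{key}
H_{i+1}(Z^j) \too H_{i+1}(\lin^j(P)) \too H_i(Z^{j-1}) \too H_i(Z^j).
\end{equation}

Put $\rho := \sup\{\, \reg_{A^!}(C^j) \mid j \leq \reg_A(M) \,\}$. Taking for
$j$ the initial degree of $M$ shows that $\rho \geq 0$. Let $i > \rho$. If
$j \leq \reg_A(M)$, the first and third terms of \eqref{key} vanish by
\eqref{regC}, so $H_{i+1}(\lin^j(P)) = 0$. For larger $j$ the strand itself is
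zero. Hence
$$\max\{\ld_A(M), 1\} \leq 1 + \rho.$$

Conversely, let $i \geq \max\{\ld_A(M), 1\}$. The second term of \eqref{key}
now vanishes for every $j$, so we have a chain of degree-preserving injections
$$H_i(Z^j) \hookrightarrow H_i(Z^{j+1}) \hookrightarrow H_i(Z^{j+2})
\hookrightarrow \cdots.$$
But $Z^k_i$ is zero in degrees below $i+k$, so in each fixed degree this chain
is eventually zero. Thus $H_i(Z^j) = 0$. By \eqref{regC},
$$1 + \reg_{A^!}(C^j) \leq \max\{\ld_A(M), 1\} \qquad
\text{for all $j \in \ZZ$.}$$
The two inequalities give both assertions.
\end{proof}

The next result needs no hypothesis on $A$, so it applies equally to $A^!$.

\begin{thm}\label{symmetric}
For any Koszul algebra $A$, these statements are equivalent.
\begin{itemize}
\item[(i)] $\ld_A(M) < \infty$ for every $M \in \qf A$ of finite regularity.
\item[(ii)] $\ld_A(M) < \infty$ for every finite-dimensional $M$.
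\item[(iii)] $\ld_A(M) < \infty$ for every finite-dimensional
$M = M_0 \oplus M_1$.
\item[(iv)] $\reg_{A^!}(X) < \infty$ for every linearly presented $X$.
\item[(v)] $\reg_{A^!}(X) < \infty$ for every finitely presented $X$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma~\ref{Betti} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is
trivial.

(iii)$\Rightarrow$(iv): A linear presentation of $X$ is given by a linear map
$U_1 \to A^!_1 \otimes U_0$ of finite-dimensional spaces. Its transpose makes
$M := U_0^* \oplus U_1^*$ an $A$-module in degrees $0$ and $1$, with
$C^0(M) \cong X$. Now apply Theorem~B.

(iv)$\Rightarrow$(v) is Lemma~\ref{truncation}.

(v)$\Rightarrow$(i): Only finitely many $j \leq \reg_A(M)$ have $M_j \ne 0$. So
in Theorem~B we take the supremum of finitely many regularities, and each is
finite by (v).
\end{proof}

\begin{proof}[Proof of Theorem~A]
(1) Apply Theorem~\ref{symmetric} to $A^!$, whose Koszul dual is $A$.
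Statement (v) holds by hypothesis, and (i) gives the claim.

(2) Apply Theorem~\ref{symmetric} to $A$. The statements (a$'$), (a$''$), (b)
are (ii), (iii), (v), and (a) trivially implies (a$'$). This much holds for any
$A$. If all finitely generated modules have finite regularity, then (i)
implies (a).
\end{proof}

\begin{rem}
Coherence now comes as a consequence. Assume (v), and let $J$ be a finitely
generated graded left ideal of $A^!$. Then $A^!/J$ has finite regularity, so
its total Betti numbers are finite and $J$ is finitely presented. Thus $A^!$ is
left graded coherent, as in \cite[Theorem~B]{Y2}. That theorem goes on to
deduce an equivalence of bounded derived categories from Theorem~A and derived
Koszul duality. We do not revisit that deduction.
\end{rem}

Theorem~B also shows that the linearity defect can be tested on two adjacent
degrees at a time.

\begin{cor}
Let $M \in \qf A$ and $t \geq 1$. Then $\ld_A(M) \leq t$ if and only if
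$\ld_A(M_{\geq j}/M_{\geq j+2}) \leq t$ for all $j$.
\end{cor}

\begin{proof}
For $M' = M_{\geq j}/M_{\geq j+2}$ we have $C^j(M') = C^j(M)$, and every other
$C^k(M')$ is free and generated in degree $0$, or zero. Apply Theorem~B to $M$
and to each nonzero $M'$.
\end{proof}

\begin{ex}
Let $A = K[x_1,x_2]$ and $M = A/(x_1^2, x_2^2)$. Over the exterior algebra
$E = A^!$ we have $C^0 = K$, $C^2 = E$ and
$C^1 = E^{\oplus 2}/E\,(y_2,y_1)$. The second syzygy of $C^1$ is $K(-3)$, so
$\reg_E(C^1) = 1$ and Theorem~B gives $\ld_A(M) = 2$. Indeed, the minimal
resolution of $M$ has length $2$ and no linear entries.
\end{ex}

\section{Commutative Koszul Algebras and their Duals}

Here $A$ is commutative, and $S := \Sym_K A_1$. Then $A$ is the quotient of
$S$ by an ideal generated by quadrics. As in \cite{Y2}, we pass to $S$ by the
following result.

\begin{thm}[Avramov--Eisenbud \cite{AE}]\label{AE}
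For $X \in \gr A$, we have $\reg_A(X) \leq \reg_S(X) < \infty$.
\end{thm}

We also need a uniform bound over $S$. The argument is that of
Caviglia--Sbarra \cite{CS}, extended to modules by Chardin--Fall--Nagel
\cite[\S3]{CFN}. We include the short case that we use.

\begin{lem}\label{uniform}
Let $X$ be a module over a polynomial ring $S$ in $n \geq 2$ variables. Suppose
that $X$ has at most $c$ generators, all of degree $0$, and relations of degree
at most $e$, where $e \geq 1$. Then $\reg_S(X) < (e(c+1))^{2^{n-2}}$.
\end{lem}

\begin{proof}
We may assume that $K$ is infinite. Let $\Gamma$ be the largest submodule of
$X$ of finite length. Define
$$u_1 = e, \qquad h_1 = ce, \qquad u_k = u_{k-1} + h_{k-1}, \qquad
h_k = u_k h_{k-1}.$$
We claim that, in $k$ variables, $\reg_S(X) < u_k$ and
$\dim_K \Gamma \leq h_k$. This suffices, since $u_2 = e(c+1)$ and
$u_{k+1} = u_k(1 + h_{k-1}) \leq u_k^2$ for $k \geq 2$.

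For $k = 1$, the module $X$ is a sum of at most $c$ modules $S$ or $S/(x^t)$
with $t \leq e$, and the claim is clear. For $k > 1$, take a linear form $l$
that is a nonzerodivisor on $X/\Gamma$. Put $X' := X/lX$ and $U := (0 :_X l)$.
The induction hypothesis applies to $X'$ over $S/(l)$, and $X'$ has the same
regularity over $S$ as over $S/(l)$. Since $U = (0 :_\Gamma l)$ and
$\Gamma/l\Gamma$ embeds in $X'$,
$$\dim_K U = \dim_K \Gamma/l\Gamma \leq h_{k-1}.$$
From the exact sequence $0 \to U \to X \to X(1) \to X'(1) \to 0$, the module
$U$ is generated in degrees at most
$\max\{e-1, \reg_S(X')+1\} \leq u_{k-1}$. One of the $h_{k-1}+1$ components
$U_{u_{k-1}}, \ldots, U_{u_k}$ must vanish, and then so do all later ones. Thus
$U_{\geq u_k} = 0$. As $U$ has finite length,
\cite[Proposition~20.20]{E} gives
$$\reg_S(X) = \max\{\reg_S(U), \reg_S(X')\} < u_k.$$
Finally, $\Gamma$ lives in degrees $0, \ldots, \reg_S(X)$. So
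$l^{u_k}\Gamma = 0$, and
$\dim_K \Gamma \leq u_k \dim_K \Gamma/l\Gamma \leq h_k$.
\end{proof}

\begin{proof}[Proof of Corollary~C {\rm (1)}]
Each $C^j(N)$ is a linearly presented $A$-module with at most $c$ generators.
Over $S$, its relations have degree at most $2$. They have degree at most $1$
if $A^!$ is an exterior algebra, for then $A = S$. If $\dim_K A_1 < 2$, adjoin
variables acting as zero; this changes neither these degree bounds nor the
regularity. By Theorem~\ref{AE} and Lemma~\ref{uniform},
$$1 + \reg_A(C^j(N)) \leq (e(c+1))^{2^{n-2}} \qquad \text{for all $j$,}$$
with $e = 2$ and $e = 1$ respectively. Apply Theorem~B to $A^!$.
\end{proof}

For complete intersections, the finiteness of $\reg_{A^!}(N)$ is due to
Backelin--Roos \cite{BR}, and \cite{Y2} derives it from balanced dualizing
complexes. A change of rings is enough, given the structure of $A^!$.

\begin{thm}[Sj\"odin \cite{Sj}; see also {\cite[\S10.2]{Av}}]\label{Sjodin}
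If $A$ is a Koszul complete intersection, then $A^!$ is free of finite rank
over a central polynomial subalgebra $T = K[w_1, \ldots, w_m]$ with
$\deg w_i = 2$, and $E := A^!/(w_1, \ldots, w_m)$ is an exterior algebra on
generators of degree $1$.
\end{thm}

\begin{proof}[Proof of Corollary~C {\rm (2)}]
By Theorem~\ref{Sjodin}, $N$ is finitely generated over $T$. So the $E$-module
$$Y_q := \Tor_q^{A^!}(E, N) \cong \Tor_q^T(K, N)$$
is finite-dimensional, and zero for $q > m$. By Lemma~\ref{Betti}, it has
finite regularity over $E$. The change of rings spectral sequence
$\Tor_p^E(K, Y_q) \Rightarrow \Tor_{p+q}^{A^!}(K,N)$ yields
$$\reg_{A^!}(N) \leq \max_{0 \leq q \leq m}\{\reg_E(Y_q) - q\} < \infty.$$
Then $\ld_{A^!}(N) < \infty$ by Theorem~A\,(1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Av} L. L. Avramov, Infinite free resolutions, in: Six Lectures on
Commutative Algebra, Progr. Math. {\bf 166}, Birkh\"auser, 1998, 1--118.

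\bibitem{AE} L. L. Avramov and D. Eisenbud, Regularity of modules over a Koszul
algebra, J. Algebra {\bf 153} (1992), 85--90.

\bibitem{BR} J. Backelin and J.-E. Roos, When is the double Yoneda Ext-algebra
of a local noetherian ring again noetherian?, in: Algebra, Algebraic Topology
and their Interactions, Lecture Notes in Math. {\bf 1183}, Springer, 1986.

\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, Koszul duality patterns
in representation theory, J. Amer. Math. Soc. {\bf 9} (1996), 473--527.

\bibitem{Bo} A. M. Bouhada, Koszul duality for finite-dimensional Koszul
algebras, preprint, 2026, arXiv:2609.06768.

\bibitem{CS} G. Caviglia and E. Sbarra, Characteristic-free bounds for the
Castelnuovo--Mumford regularity, Compositio Math. {\bf 141} (2005), 1365--1373.

\bibitem{CFN} M. Chardin, A. L. Fall and U. Nagel, Bounds for the
Castelnuovo--Mumford regularity of modules, Math. Z. {\bf 258} (2008), 69--80.

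\bibitem{E} D. Eisenbud, Commutative Algebra with a View Toward Algebraic
Geometry, Grad. Texts in Math. {\bf 150}, Springer, 1995.

\bibitem{EFS} D. Eisenbud, G. Fl{\o}ystad and F.-O. Schreyer, Sheaf cohomology
and free resolutions over exterior algebras, Trans. Amer. Math. Soc. {\bf 355}
(2003), 4397--4426.

\bibitem{G} V. G\'elinas, Contributions to the stable derived categories of
Gorenstein rings, arXiv:2610.32074.

\bibitem{HI} J. Herzog and S. Iyengar, Koszul modules, J. Pure Appl. Algebra
{\bf 201} (2005), 154--188.

\bibitem{MZ} R. Mart\'inez-Villa and D. Zacharia, Approximations with modules
having linear resolutions, J. Algebra {\bf 266} (2003), 671--697.

\bibitem{PP} A. Polishchuk and L. Positselski, Quadratic Algebras, Univ.
Lecture Ser. {\bf 37}, Amer. Math. Soc., 2005.

\bibitem{P} S. B. Priddy, Koszul resolutions, Trans. Amer. Math. Soc. {\bf 152}
(1970), 39--60.

\bibitem{Se} L. M. \c{S}ega, On the linearity defect of the residue field,
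J. Algebra {\bf 384} (2013), 276--290.

\bibitem{Sj} G. Sj\"odin, A set of generators for $\Ext_R(k,k)$, Math. Scand.
{\bf 38} (1976), 199--210.

\bibitem{Y1} K. Yanagawa, Castelnuovo--Mumford regularity for complexes and
weakly Koszul modules, J. Pure Appl. Algebra {\bf 207} (2006), 77--97.

\bibitem{Y2} K. Yanagawa, Linearity defect and regularity over a Koszul
algebra, Math. Scand. {\bf 104} (2009), 205--220; arXiv:0707.1134.

\end{thebibliography}

\end{document}
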